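\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\ii}[2][\delta']{\left\langle #2 \right\rangle^{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathtt{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\GM}{G_{\max}}
\newcommand{\Gm}{G_{\min}}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\title{A Short Proof of the Duality of Floating and Illumination Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mordhorst and Werner determined the asymptotic distance between the floating body of a centrally symmetric convex body and the polars of the illumination bodies of its polar. They obtained an upper bound for $C^2$-bodies and showed that it is attained for $C^2_+$-bodies and for $B_p^n$, $2\leq p<\infty$. We give a short proof that treats these cases together. It writes a hat of the polar body as a weighted cap of the body itself, so that only one local volume computation is needed. The proof shows that the bound is attained for every $C^2$-body with the origin in its interior.
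\end{abstract}

\section{Introduction}

Floating bodies go back to Dupin \cite{Dupin}. Their convex version, due to B\'ar\'any and Larman \cite{BL} and to Sch\"utt and Werner \cite{SW}, is obtained by removing from a convex body all caps of a given volume. The illumination body of Werner \cite{W} is obtained by adding all hats of a given volume, a hat being the part of the convex hull of the body and a point that lies outside the body. Both constructions lead to the affine surface area \cite{SW,W}, and both have been carried over to other geometries, see e.g.\ \cite{ABW,BW}.

Polarity turns the removal of a cap into the addition of a hat, but it does not preserve volume. The two constructions are therefore only approximately dual. Mordhorst and Werner measured the defect for smooth bodies in \cite{MW} and for polytopes in \cite{MW2}. The proof in \cite{MW} estimates caps and hats separately. For the hats it locates the points of tangency, uniformly along the boundary, and then passes to the polar body by means of its regularity and a duality relation for the Gauss curvature. The lower bound uses pointwise limits from \cite{SW,W}, and $B_p^n$ requires computations of its own.

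Here we avoid these steps. We express the volume of a cap of the body and the volume of the corresponding hat of the polar as two integrals over the same piece of boundary. The quotient of the integrands has an evident limit, so the asymptotics of hats follows from that of caps. No smoothness of the polar body is used, and for this reason points of zero curvature cause no difficulty. Apart from basic facts on convex bodies, the proof needs only Taylor's formula and changes of variables.

The rest of this section fixes the notation, states the results and describes what is taken from earlier work. Section \ref{Background} contains the comparison of caps and hats. The upper bound is deduced in Section \ref{Upper} and the lower bound in Section \ref{Lower}.

\subsection{Notation}

Throughout, $n\geq 2$, and $S\subseteq\R^n$ is a convex body with $C^2$-boundary and with the origin in its interior. The outer unit normal and the Gauss curvature at $x\in\partial S$ are $u(x)$ and $\kappa(x)$. The body is of class $C^2_+$ if $\kappa>0$ everywhere. We write $|\cdot|_k$ for $k$-dimensional volume, $\mu$ for surface measure, $\|\cdot\|$ for the Euclidean norm, $B_p^n$ for the unit ball of $\ell_p^n$, and $a_+=\max\{a,0\}$. A convex body $K$ has support function $h_K$ and polar $K^\circ=\{y:h_K(y)\leq 1\}$. Our reference for convex geometry is \cite{Schneider}.

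\subsection{Statement of principal results}

The floating body $K_\delta$ is the intersection of all closed halfspaces whose complements meet $K$ in a set of volume at most $\delta|K|_n$. The illumination body is the convex body
\[
K^{\delta}=\{y\in\R^n:|\conv[K,y]|_n\leq(1+\delta)|K|_n\}.
\]
For convex bodies with the origin in their interiors let
\[
\dist(K,L)=\inf\{a\geq 1: a^{-1}K\subseteq L\subseteq aK\}.
\]

\begin{defn}[\cite{MW}]
For $\delta'>0$ and small $\delta>0$, put
\[
\ii{S}=\big((S^\circ)^{\delta'}\big)^\circ\qquad\text{and}\qquad
\dist_S(\delta)=\inf_{\delta'>0}\dist\big(S_\delta,\ii{S}\big).
\]
\end{defn}

The behaviour of $\dist_S$ is governed by the continuous function
\begin{equation}\label{G}
G(x)=c\,\frac{\kappa(x)^{\frac1{n+1}}}{\langle x,u(x)\rangle},\qquad
c=c(S,n)=\frac12\left(\frac{(n+1)|S|_n}{|B_2^{n-1}|_{n-1}}\right)^{\frac2{n+1}},
\end{equation}
on $\partial S$, whose extreme values we call $\Gm$ and $\GM$. Theorems 1.1 and 1.2 of \cite{MW} read as follows.

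\begin{thm}[Mordhorst and Werner]\label{old}
If $S$ is centrally symmetric and of class $C^2$, then
\[
\limsup_{\delta\to0}\frac{\dist_S(\delta)-1}{\delta^{\frac2{n+1}}}\leq\GM-\Gm .
\]
If moreover $S$ is of class $C^2_+$ or $S=B_p^n$, $2\leq p<\infty$, then the limit exists and equals $\GM-\Gm$.
\end{thm}

We prove the following statement, which contains Theorem \ref{old}.

\begin{thm}\label{main}
Let $S\subseteq\R^n$ be a convex body of class $C^2$ with the origin in its interior. Then
\[
\lim_{\delta\to0}\frac{\dist_S(\delta)-1}{\delta^{\frac2{n+1}}}=\GM-\Gm .
\]
\end{thm}

The question whether the limit formula holds for all centrally symmetric $C^2$-bodies is raised after Theorem 1.2 in the arXiv version of \cite{MW}, where a negative answer is expected. Theorem \ref{main} shows that the answer is positive.

By a theorem of Petty \cite{Petty}, a centrally symmetric $C^2_+$-body on which $G$ is constant is an ellipsoid. Every $C^2$-body has a point of positive curvature, so if $G$ is constant, then $S$ is of class $C^2_+$. Hence the characterization of ellipsoids in \cite{MW} extends as follows.

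\begin{cor}
A centrally symmetric convex body $S$ of class $C^2$ with $\dist_S(\delta)=1+o(\delta^{\frac2{n+1}})$ as $\delta\to0$ is an ellipsoid.
\end{cor}

Several ingredients of our proof are known. The asymptotics of cap volumes is classical \cite{Leichtweiss,SW}, and uniform estimates are in \cite{MW}. The cone formula (\ref{cone}) is standard, see \cite{MW,ABW}. That $G^{n+1}$ is proportional to the quotient of the cone measure densities of $S^\circ$ and $S$ is noted in \cite{MW} for $C^2_+$-bodies, following \cite{PW}. Closest in spirit to Lemma \ref{integrals} is Schneider's paper \cite{Sep}. It identifies a cap of a body with the set of hyperplanes separating the polar from a point, and it records Mordhorst's observation that illumination bodies of smooth symmetric bodies are separation bodies for the surface area measure. Related links between polars of floating bodies and illumination bodies for the mean width appear in \cite{BW}. Finally, the choice of $\delta'$ in Section \ref{Upper} and the distinction of two cases in Section \ref{Lower} are taken from \cite{MW}. What we add is the direct comparison of the two integrals in Lemma \ref{integrals}, and the use of a point of small positive curvature in the lower bound. All lemmas are proved below.

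\section{Background}\label{Background}

Put $m=\frac{n+1}2$. For $x\in\partial S$ let
\[
x^*=\frac{u(x)}{\langle x,u(x)\rangle}.
\]
The map $x\mapsto x^*$ is continuous from $\partial S$ onto $\partial S^\circ$, and $\langle z,x^*\rangle\leq 1=\langle x,x^*\rangle$ for $z\in S$. No segment of $\partial S$ contains a point of positive curvature, so
\begin{equation}\label{exposed}
G(x)>0,\quad z\in S,\quad \langle z,x^*\rangle\geq1\qquad\Longrightarrow\qquad z=x.
\end{equation}

\begin{defn}
For $x\in\partial S$ and $t>0$, the point $y=e^tx^*$ determines a cap of $S$ and a hat of $S^\circ$,
\[
C(x,t)=\{z\in S:\langle z,y\rangle\geq1\},\qquad H(x,t)=\conv[S^\circ,y]\setminus S^\circ .
\]
\end{defn}

Let $\mathrm{d}M(z)=\frac1n\langle z,u(z)\rangle\dd\mu(z)$ be the cone measure on $\partial S$.

\begin{lem}\label{integrals}
With $y=e^tx^*$ and $\Gamma=C(x,t)\cap\partial S$,
\begin{align}
|C(x,t)|_n&=\int_\Gamma\big(1-\langle z,y\rangle^{-n}\big)\dd M(z),\label{capint}\\
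|H(x,t)|_n&=\frac1{c^{n+1}}\int_\Gamma\big(\langle z,y\rangle-1\big)\,G(z)^{n+1}\dd M(z).\label{hatint}
\end{align}
\end{lem}

\begin{pf}
The cap is the union of the segments $[z/\langle z,y\rangle,z]$, $z\in\Gamma$. Integration in polar coordinates gives (\ref{capint}).

Let $\nu(v)$ be the outer unit normal of $S^\circ$ at $v$, which is unique for almost all $v\in\partial S^\circ$. Up to a null set, the hat is the cone with apex $y$ over the part of $\partial S^\circ$ visible from $y$. Thus
\begin{equation}\label{cone}
|H(x,t)|_n=\frac1n\int_{\partial S^\circ}\langle y-v,\nu(v)\rangle_+\dd\mu(v).
\end{equation}
Write $\theta=v/\|v\|$. The points $z\in\partial S$ with $u(z)=\theta$ are the points of $S$ with $\langle z,v\rangle=1$. By polarity, these are the outer normal vectors of $S^\circ$ at $v$, scaled so that $\langle z,v\rangle=1$. So for almost all $\theta$ there is exactly one such point, namely $z(\theta)=\nu(v)/\langle v,\nu(v)\rangle$, and
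\[
\langle y-v,\nu(v)\rangle_+=\big(\langle z(\theta),y\rangle-1\big)_+\,\langle v,\nu(v)\rangle .
\]
In polar coordinates, $\langle v,\nu(v)\rangle\dd\mu(v)=\|v\|^n\dd\theta=\langle z(\theta),\theta\rangle^{-n}\dd\theta$. The Gauss map $u$ is $C^1$ with Jacobian $\kappa$, so the area formula for $\theta=u(z)$ yields
\[
|H(x,t)|_n=\frac1n\int_{\mathbb S^{n-1}}\frac{(\langle z(\theta),y\rangle-1)_+}{\langle z(\theta),\theta\rangle^n}\dd\theta
=\frac1n\int_{\partial S}\frac{(\langle z,y\rangle-1)_+}{\langle z,u(z)\rangle^n}\,\kappa(z)\dd\mu(z).
\]
By (\ref{G}), this is (\ref{hatint}).
\end{pf}

In the next lemma the base point is allowed to move. This is what makes the later estimates uniform.

\begin{lem}\label{limits}
Let $x_k\to x$ in $\partial S$ and $0<t_k\to0$.
\begin{enumerate}
\item $t_k^{-m}|C(x_k,t_k)|_n\to|S|_n\,G(x)^{-m}$, where the limit is $\infty$ if $G(x)=0$.
\item If $G(x)>0$, then $t_k^{-m}|H(x_k,t_k)|_n\to b\,G(x)^{m}$, where $b=|S|_n/(nc^{n+1})$.
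\end{enumerate}
\end{lem}

\begin{pf}[Proof of 1]
Rotate so that $u(x)=-e_n$, and let $f(w)=\inf\{s:(w,s)\in S\}$ for $w\in\R^{n-1}$, with $\inf\emptyset=\infty$. This function is convex, and near $x=(w_\infty,f(w_\infty))$ the body $S$ coincides with its epigraph. It is $C^2$ near $w_\infty$, and its Hessian $A$ at $w_\infty$ has determinant $\kappa(x)$.

For large $k$ we have $x_k=(w_k,f(w_k))$ with $w_k\to w_\infty$. The hyperplane cutting off $C(x_k,t_k)$ is the tangent hyperplane at $x_k$, raised by
\[
\Delta_k=\frac{1-e^{-t_k}}{|\langle e_n,x_k^*\rangle|}=\big(\langle x,u(x)\rangle+o(1)\big)\,t_k .
\]
By Taylor's formula and the continuity of the Hessian, the convex functions
\[
f_k(v)=\frac{f(w_k+\sqrt{\Delta_k}\,v)-f(w_k)-\sqrt{\Delta_k}\,\langle\nabla f(w_k),v\rangle}{\Delta_k}
\]
converge to $q(v)=\frac12\langle Av,v\rangle$, uniformly on bounded sets. For fixed $R>0$ and large $k$, the part of the cap lying over the ball $w_k+\sqrt{\Delta_k}\,RB_2^{n-1}$ therefore has volume
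\[
\Delta_k^m\int_{\|v\|\leq R}(1-f_k)_+\dd v=\Delta_k^m\left(\int_{\|v\|\leq R}(1-q)_+\dd v+o(1)\right).
\]
If $\kappa(x)=0$, then $\int_{\R^{n-1}}(1-q)_+\dd v=\infty$, and we conclude by letting $R\to\infty$. If $\kappa(x)>0$, choose $R$ with $q\geq2$ on the sphere $\|v\|=R$. For large $k$ we have $f_k>1$ on this sphere, hence also outside it, because $f_k$ is convex and $f_k(0)=0$. So the part considered is the whole cap. Since
\[
\int_{\R^{n-1}}(1-q)_+\dd v=\int_0^1|\{q\leq s\}|_{n-1}\dd s=\frac{2^m|B_2^{n-1}|_{n-1}}{(n+1)\kappa(x)^{1/2}}=\frac{|S|_n}{\big(\langle x,u(x)\rangle\, G(x)\big)^m},
\]
the claim follows.
\end{pf}

\begin{pf}[Proof of 2]
By (\ref{exposed}) and compactness, the caps $C(x_k,t_k)$ shrink to the point $x$. On the $k$-th cap, $s=\langle z,e^{t_k}x_k^*\rangle$ lies in $[1,e^{t_k}]$, and $(s-1)/(1-s^{-n})\to1/n$ as $s\to1$. Comparing the integrands in Lemma \ref{integrals}, we get
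\[
\frac{|H(x_k,t_k)|_n}{|C(x_k,t_k)|_n}\longrightarrow\frac{G(x)^{n+1}}{nc^{n+1}}.
\]
Now apply Part 1 and $n+1=2m$.
\end{pf}

From now on we replace the parameters $\delta$ and $\delta'$ by $\eps$ and $\eta$, where
\[
\delta=\eps^m,\qquad\delta'|S^\circ|_n=b\,\eta^m .
\]
The volumes of $C(x,t)$ and $H(x,t)$ increase continuously and strictly from $0$ as $t$ grows. The first eventually exceeds a positive constant independent of $x$, since $S$ contains a ball around the origin, and the second tends to infinity. So for small $\eps>0$ and all $\eta>0$ we can define $\alpha_\eps(x)$ and $\beta_\eta(x)$ by
\[
|C(x,\alpha_\eps(x))|_n=\eps^m|S|_n,\qquad|H(x,\beta_\eta(x))|_n=b\,\eta^m .
\]
Note that $\beta_\eta(x)$ increases with $\eta$, and that the points $e^{\beta_\eta(x)}x^*$ form the boundary of the convex body $(S^\circ)^{\delta'}$. Consequently,
\begin{align}
S_\delta&=\{z:\langle z,x^*\rangle\leq e^{-\alpha_\eps(x)}\text{ for all }x\in\partial S\},\label{F}\\
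\ii{S}&=\{z:\langle z,x^*\rangle\leq e^{-\beta_\eta(x)}\text{ for all }x\in\partial S\},\qquad h_{\ii{S}}(x^*)=e^{-\beta_\eta(x)}.\label{I}
\end{align}

\begin{prop}\label{depths}
As $\eps\to0$, we have $\alpha_\eps/\eps\to G$ uniformly on $\partial S$. As $\eta\to0$, we have $\beta_\eta/\eta\to1/G$ uniformly on compact subsets of $\{G>0\}$.
\end{prop}

\begin{pf}
By compactness and the continuity of $G$, the first claim follows if $\alpha_{\eps_k}(x_k)/\eps_k\to G(x)$ whenever $x_k\to x$ and $\eps_k\to0$. For each $\gamma>0$, Lemma \ref{limits} gives
\[
\frac{|C(x_k,\gamma\eps_k)|_n}{\eps_k^m|S|_n}\longrightarrow\left(\frac{\gamma}{G(x)}\right)^m .
\]
Hence, for large $k$, we have $\alpha_{\eps_k}(x_k)<\gamma\eps_k$ if $\gamma>G(x)$, and $\alpha_{\eps_k}(x_k)>\gamma\eps_k$ if $\gamma<G(x)$. The second claim follows in the same way from $|H(x_k,\gamma\eta_k)|_n/(b\,\eta_k^m)\to(\gamma G(x))^m$.
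\end{pf}

\section{Upper Bound}\label{Upper}

\begin{prop}\label{upper}
$\displaystyle\limsup_{\delta\to0}\ \eps^{-1}\log\dist_S(\delta)\leq\GM-\Gm$.
\end{prop}

\begin{pf}
By (\ref{F}) and (\ref{I}), for every $\eta>0$,
\begin{equation}\label{sup}
\log\dist_S(\delta)\leq\sup_{x\in\partial S}|\alpha_\eps(x)-\beta_\eta(x)|.
\end{equation}
If $\Gm>0$, take $\eta=\Gm\GM\,\eps$. By Proposition \ref{depths}, $\alpha_\eps/\eps\to G$ and $\beta_\eta/\eps\to\Gm\GM/G$ uniformly. Both limit functions take their values in $[\Gm,\GM]$, so they differ by at most $\GM-\Gm$.

If $\Gm=0$, fix $\eps$ and let $\eta\to0$. The compact sets $(S^\circ)^{\delta'}$ decrease to $S^\circ$, so $\beta_\eta\to0$ uniformly. Then (\ref{sup}) gives $\log\dist_S(\delta)\leq\sup\alpha_\eps$, which is $(\GM+o(1))\eps$ by Proposition \ref{depths}.
\end{pf}

\section{Lower Bound}\label{Lower}

\subsection{The $C^2$-Case}

Formula (\ref{F}) bounds the support function of $S_\delta$ from above. For a bound from below we use the next lemma, which is one half of the radial limit in \cite{SW}. In our setting it follows at once from Proposition \ref{depths}.

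\begin{lem}\label{inside}
Let $x_0\in\partial S$ and $\gamma>G(x_0)$. Then $e^{-\gamma\eps}x_0\in S_\delta$ for all small $\delta$.
\end{lem}

\begin{pf}
Otherwise, by (\ref{F}) and compactness, there are $\eps_k\to0$ and $x_k\to x$ in $\partial S$ with
\[
e^{-\gamma\eps_k}\langle x_0,x_k^*\rangle>e^{-\alpha_{\eps_k}(x_k)}.
\]
As $\langle x_0,x_k^*\rangle\leq1$, we get $\alpha_{\eps_k}(x_k)>\gamma\eps_k$, and so $G(x)\geq\gamma>0$ by Proposition \ref{depths}. Letting $k\to\infty$ in the displayed inequality gives $\langle x_0,x^*\rangle\geq1$. Thus $x_0=x$ by (\ref{exposed}), contradicting $G(x_0)<\gamma$.
\end{pf}

\begin{prop}\label{lower}
$\displaystyle\liminf_{\delta\to0}\ \eps^{-1}\log\dist_S(\delta)\geq\GM-\Gm$.
\end{prop}

\begin{pf}
We may assume $\Gm<\GM$, since $\dist_S\geq1$. Fix $\gamma\in(\Gm,\GM)$. As $G$ is continuous and $\partial S$ is connected, there are $x_0,x_1\in\partial S$ with
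\[
0<G(x_0)<\gamma,\qquad G(x_1)=\GM .
\]
Put $\eta_0=G(x_0)\GM\,\eps$. Let $\eta>0$ be arbitrary and $D=\log\dist(S_\delta,\ii{S})$. Comparing support functions and using (\ref{I}), we have
\[
D\geq|\log h_{S_\delta}(x^*)+\beta_\eta(x)|\qquad\text{for all }x\in\partial S .
\]
If $\eta\leq\eta_0$, take $x=x_1$. By (\ref{F}), the monotonicity of $\beta_\eta$ and Proposition \ref{depths},
\[
D\geq\alpha_\eps(x_1)-\beta_{\eta_0}(x_1)=\big(\GM-G(x_0)+o(1)\big)\eps .
\]
If $\eta\geq\eta_0$, take $x=x_0$. Lemma \ref{inside} gives $h_{S_\delta}(x_0^*)\geq e^{-\gamma\eps}$ for small $\delta$, and so
\[
D\geq\beta_{\eta_0}(x_0)-\gamma\eps=\big(\GM-\gamma+o(1)\big)\eps .
\]
Neither right-hand side depends on $\eta$. Hence the lower limit is at least $\GM-\gamma$, and we let $\gamma\to\Gm$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Propositions \ref{upper} and \ref{lower} give $\log\dist_S(\delta)=(\GM-\Gm+o(1))\eps$, where $\eps=\delta^{\frac2{n+1}}$. It remains to exponentiate.
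\end{pf}

\subsection{The $B_p^n$-Case}

For $2\leq p<\infty$, the function $\sum_i|x_i|^p$ is $C^2$ and its gradient does not vanish on $\partial B_p^n$. So $B_p^n$ is of class $C^2$ and Theorem \ref{main} applies to it. This completes the proof of Theorem \ref{old}.

The limit can be made explicit. The curvature formula for $B_p^n$ recalled in \cite{MW} gives
\[
G(x)=c(B_p^n,n)\,(p-1)^{\frac{n-1}{n+1}}\prod_{i=1}^n|x_i|^{\frac{p-2}{n+1}}.
\]
For $p>2$ the minimum is $0$, and by the inequality of arithmetic and geometric means the maximum is attained when all $|x_i|$ equal $n^{-1/p}$. Therefore
\[
\lim_{\delta\to0}\frac{\dist_{B_p^n}(\delta)-1}{\delta^{\frac2{n+1}}}=c(B_p^n,n)\,(p-1)^{\frac{n-1}{n+1}}\,n^{-\frac{n(p-2)}{(n+1)p}},\qquad 2<p<\infty .
\]

\end{document}
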